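\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15.4cm,textheight=23.5cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\wt}{w}

\title{\bfseries The Exhaustive Peres Transform, One Level at a Time:\\ A Counting Proof of Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garivier showed that Peres's extractor leaves a sparse residual on every input. He deduced that a parameter-free code built on it attains the piecewise empirical entropy of every partition up to an explicit remainder, and is universal after a Burrows--Wheeler transform. We prove these results by short inductions on a single level of the recursion. If each cut is allowed to hold one uncharged bit, a string with $\kappa$ cuts has children with $\kappa$ cuts, and an inequality between binomial coefficients can be applied block by block. This replaces the charge identity, the factorisation of likelihoods and the analysis of ancestries. The bound improves slightly: empirical entropies become logarithms of type classes, and the constant $13$ becomes $8$. The same construction bounds the entropy deficiency of the extracted bits of a stationary source without counting Markov types. We also show that the refined sparsity exponent $0.7729\ldots$ is optimal, contrary to a conjecture of Garivier.
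\end{abstract}

\section{Introduction}

A coin of unknown bias produces the pairs $01$ and $10$ equally often, and von Neumann \cite{vN51} needed nothing more to obtain fair bits from it. Elias \cite{Elias72} reached the entropy by enumerating type classes. Peres \cite{Peres92} reached it by applying von Neumann's rule recursively to two derived strings. Pae \cite{Pae18} explains the correctness of this recursion by a product decomposition of type classes. Lim, Liao and Yao \cite{LLY22} showed that its mean loss on $N$ tosses of a fair coin is $N^{0.694\ldots+o(1)}$.

In compression, the Burrows--Wheeler transform (BWT) \cite{BW94} reduces the coding of a source with memory to the coding of a concatenation with unknown cuts \cite{EVKV02,Manzini01}. Garivier \cite{G26} recently found that Peres's recursion solves the second problem. His code G copies the extracted bits and describes the bits left over, the residual, by the gaps between its ones. Put
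\[
\beta=\tfrac12\log3=0.792\ldots,\qquad b_N=3(\sqrt3+1)N^\beta\log(N+1).
\]
His main result says that the residual of a string $s$ of length $N$ has fewer than $\sqrt3N^\beta$ ones, and that for every partition of $s$ into $J$ consecutive pieces, of lengths $n_i$ and weights $w_i$, the code length satisfies
\begin{equation}\label{eq:target}
L_G(s)\le\sum_{i=1}^Jn_ih(w_i/n_i)+13\,N^\beta(J-1)^{1-\beta}+b_N.
\end{equation}
After a BWT, the code therefore competes with the empirical conditional entropy of every order and is universal for stationary ergodic sources \cite[Thms.~7, 28, 31, 33]{G26}.

The proof in \cite{G26}, the only one we know of, works on the whole recursion tree. It gives each bit a path, a charge and an ancestry. It factorises a nonstationary Bernoulli likelihood along the tree, and it counts, depth by depth, the extracted bits whose ancestry meets two pieces. We use none of these objects and only compare a string with its two children. There are three contributions.
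\begin{enumerate}
\item \emph{A counting proof of the main result} (Sections~\ref{sec:transform} to~\ref{sec:bwt}). We let each cut hold one bit that is not charged to any piece. The number of cuts is then preserved by the recursion, and the excess of the output length over the benchmark obeys a one-line recurrence (Lemma~\ref{lem:rec}). One induction solves it and gives a stronger form of \eqref{eq:target} (Theorem~\ref{thm:concat}). The counting inequality for an uncut string is a weak form of Pae's structure lemma \cite[Lemma~4]{Pae18}. Two ideas come from \cite{G26}: applying Cauchy--Schwarz to the weights, and noting that a cut disturbs one pair at a time. We also follow \cite{G26} in the routine steps, namely the prefix property and the passage to the BWT. The recurrence and the proof built on it are new.
\item \emph{Extraction from sources with memory} (Section~\ref{sec:extract}). The same blocks give a short proof of the other principal theorem of \cite{G26}, on the entropy of the bits extracted after a BWT. The bit-flipping lemma and the BEST--Whittle enumeration of Markov types used there are not needed.
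\item \emph{The exact exponent} (Appendix~\ref{app:exp}). We recover the refinement of $\beta$ to $\beta_*=0.7729\ldots$ from \cite{G26}, and prove that $\beta_*$ is optimal for the number of residual ones. The exponent was conjectured in \cite[Sec.~9]{G26} to lie between $0.69$ and $0.73$.
\end{enumerate}
The first item does not depend on the other two, and no statement of \cite{G26} is assumed. Table~\ref{tab:guide} matches the results of the two papers.

\begin{table}[ht]
\caption{Where the statements of \cite{G26} are proved here, and with what tool.}\label{tab:guide}
\centering\footnotesize
\begin{tabular}{llll}
\toprule
Statement & In \cite{G26} & Here & Tool\\
\midrule
Sparsity & Thm.~7 & Thm.~\ref{thm:sparse} & induction on the length\\
Type class, concatenations & Thms.~15, 28 & Thm.~\ref{thm:concat} & counting in each block\\
Markov regret, universality & Thms.~31, 33 & Thm.~\ref{thm:bwt} & context partition\\
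Extraction after the BWT & Thm.~40 & Thm.~\ref{thm:extract} & counting, Jensen's inequality\\
Exponent $\beta_*$ & Prop.~42 & App.~\ref{app:exp} & H\"older; matching construction\\
\bottomrule
\end{tabular}
\end{table}

\emph{Notation.} We write $|s|$ for the length of a binary string, $\wt(s)$ for its weight (number of ones), and $\epsilon$ for the empty string. Logarithms are binary, $h$ is the binary entropy function, and $N\ge1$ is known to the decoder. Two strings are \emph{comparable} if one is a prefix of the other. The Elias gamma code \cite{Elias75} is a prefix code that spends $2\lfloor\log a\rfloor+1$ bits on the integer $a\ge1$. We put
\[
\Lambda(s)=\log\binom{|s|}{\wt(s)},
\]
and recall that $\log\binom nw\le nh(w/n)\le w\log(\ee n/w)$ for $1\le w\le n$.

\section{The Transform and Its Residual}\label{sec:transform}

\subsection{The Recursion}

Group the bits of $s$ into the \emph{pairs} $s_1s_2,\ s_3s_4,\dots$, and let $r$ be the unpaired last bit, or $\epsilon$ if $|s|$ is even. Let $u$ list the XORs of the pairs, $y$ the second bits of the unequal pairs, and $v$ the common values of the equal pairs. Write $\sigma(s)=(u,y,v,r)$, and call $u$ and $v$ the \emph{children} of $s$.

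One recovers the pairs by scanning $u$ and drawing a bit from $y$ at each one and from $v$ at each zero. Thus $\sigma$ is a bijection onto the quadruples with $|y|=\wt(u)$, $|v|=|u|-\wt(u)$ and $|r|\le1$. Counting ones gives
\begin{equation}\label{eq:weight}
\wt(s)=\wt(u)+2\wt(v)+\wt(r).
\end{equation}

\begin{definition}[\cite{Peres92,G26}]
The \emph{fair bits} $Y(s)$ and the \emph{residual} $R(s)$ are $\epsilon$ and $s$ if $|s|\le1$, and otherwise
\[
Y(s)=Y(u)\,y\,Y(v),\qquad R(s)=R(u)\,R(v)\,r.
\]
Put $F(s)=|Y(s)|$ and $z(s)=\wt(R(s))$.
\end{definition}

By induction, $F(s)+|R(s)|=|s|$. For $|s|\ge2$,
\begin{equation}\label{eq:Fz}
F(s)=F(u)+F(v)+\wt(u),\qquad z(s)=z(u)+z(v)+\wt(r).
\end{equation}

\subsection{Sparsity}

The Cauchy--Schwarz inequality and \eqref{eq:weight} give, for $a,b\ge0$,
\begin{equation}\label{eq:cs}
a\sqrt{\wt(u)}+a\sqrt{\wt(v)}+b\sqrt{\wt(r)}\le\sqrt{\big(\tfrac32a^2+b^2\big)\wt(s)}.
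\end{equation}

\begin{theorem}[Sparsity]\label{thm:sparse}
Every $s\in\bits^N$ satisfies $z(s)^2\le\big(3(3/2)^{\lfloor\log N\rfloor}-2\big)\wt(s)$. In particular $z(s)<\sqrt3N^\beta$.
\end{theorem}

\begin{proof}
Let $c_d=3(3/2)^d-2$, so that $c_0=1$ and $c_{d+1}=\frac32c_d+1$. We show that $z(s)^2\le c_d\wt(s)$ whenever $|s|<2^{d+1}$. This is clear if $|s|\le1$. Otherwise $d\ge1$ and both children are shorter than $2^d$. The induction hypothesis, \eqref{eq:Fz} and \eqref{eq:cs} with $a=\sqrt{c_{d-1}}$ and $b=1$ then give the claim. Finally, $(3/2)^{\log N}N=N^{2\beta}$.
\end{proof}

\subsection{Code G}

Append a one to $R(s)$ if it ends with a zero, and write the result as $0^{g_1}1\cdots0^{g_q}1$. The codeword of $s\in\bits^N$ in \emph{code G} consists of the gamma words of $g_1+1,\dots,g_q+1$, followed by $Y(s)$. Its length is $L_G(s)$.

\begin{lemma}\label{lem:code}
The map $s\mapsto(Y(s),R(s))$ is injective on $\bits^N$, code G is a prefix code, and $L_G(s)\le F(s)+b_N$.
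\end{lemma}

\begin{proof}
We claim that if $|s|=|s'|$ and $R(s),R(s')$ are comparable, then $R(s)=R(s')$ and $\wt(s)=\wt(s')$; and that if also $Y(s)=Y(s')$, then $s=s'$. This is clear for $|s|\le1$. Otherwise $R(u)$ and $R(u')$ are comparable, so by induction they are equal and $\wt(u)=\wt(u')$. Hence $|v|=|v'|$, and in the same way $R(v)=R(v')$ and $\wt(v)=\wt(v')$. Then $r=r'$, and \eqref{eq:weight} gives $\wt(s)=\wt(s')$. The three factors of $Y(s)$ now have the same lengths as those of $Y(s')$. So $Y(s)=Y(s')$ implies $u=u'$, $y=y'$ and $v=v'$, which proves the claim.

If two codewords are comparable, one list of gaps is an initial part of the other. The residuals are then comparable, hence equal. The strings of fair bits are thus comparable and of the same length, so $s=s'$. Lastly, there are $q\le z(s)+1\le(\sqrt3+1)N^\beta$ gamma words, each of at most $3\log(N+1)$ bits.
\end{proof}

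\section{Counting Across Unknown Cuts}\label{sec:cuts}

It remains to bound $F$. We do so first without cuts, and then apply the same inequality to each piece.

\subsection{One Block}

\begin{lemma}\label{lem:count}
For every string $s$,
\begin{equation}\label{eq:count}
\Lambda(u)+\Lambda(v)+\wt(u)\le\Lambda(s).
\end{equation}
Consequently $F(s)\le\Lambda(s)\le2\sqrt{|s|\wt(s)}$.
\end{lemma}

\begin{proof}
Rearrange $u$, rearrange $v$, replace $y$ by any string of the same length, and apply $\sigma^{-1}$. This produces $2^{\Lambda(u)+\Lambda(v)+\wt(u)}$ distinct strings, all of the length and weight of $s$ by \eqref{eq:weight}. That proves \eqref{eq:count}, and $F\le\Lambda$ follows from \eqref{eq:Fz} by induction. The last bound follows from $\log\binom nw\le w\log(\ee n/w)$ and $\log(\ee t)\le2\sqrt t$.
\end{proof}

\subsection{Passing the Cuts to the Children}\label{sec:pass}

A pair that lies across a cut belongs to neither side. We leave the bit it produces inside the cut.

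\begin{definition}
A \emph{string with $\kappa$ cuts} is a string together with a factorisation
\[
s=x_0\,a_1\,x_1\cdots a_\kappa\,x_\kappa,\qquad|a_i|\le1.
\]
The $x_i$ are its \emph{blocks} and the $a_i$ its \emph{separators}; any of them may be empty. Its \emph{excess} is $\delta(s)=F(s)-\sum_i\Lambda(x_i)$.
\end{definition}

Let $\bar x_i$ be the concatenation of those pairs of $s$ that lie inside $x_i$. Every other pair \emph{meets} a separator: it contains a nonempty one, or has an empty one between its two bits. A separator meets at most one pair. Let $p_i$ be the pair for which $a_i$ is the first separator met, or $\epsilon$ if there is no such pair. Then
\[
s=\bar x_0\,p_1\,\bar x_1\cdots p_\kappa\,\bar x_\kappa\,r.
\]
The map $\sigma$ acts pair by pair. If $u_i,v_i$ are the children of $\bar x_i$ and $a_i',a_i''$ those of $p_i$, we therefore have
\[
u=u_0\,a_1'\,u_1\cdots a_\kappa'\,u_\kappa,\qquad v=v_0\,a_1''\,v_1\cdots a_\kappa''\,v_\kappa,\qquad|a_i'|,|a_i''|\le1.
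\]
So both children are again strings with $\kappa$ cuts. For example, with the separator in brackets, $s=101[0]1101$ has the children $u=1[1]01$ and $v=[\,]1$.

Let $m(s)$ be the number of unequal pairs among the $p_i$. Each contains a one, so $m(s)\le\min(\kappa,\wt(s))\le\sqrt{\kappa\wt(s)}$.

\begin{lemma}[The recurrence]\label{lem:rec}
If $|s|\ge2$, then $\delta(s)\le\delta(u)+\delta(v)+m(s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, $\Lambda(u_i)+\Lambda(v_i)+\wt(u_i)\le\Lambda(\bar x_i)\le\Lambda(x_i)$, where the second step holds because $\bar x_i$ is a factor of $x_i$. Sum over $i$ and subtract from $F(s)=F(u)+F(v)+\sum_i\wt(u_i)+m(s)$.
\end{proof}

\subsection{Solving the Recurrence}

\begin{lemma}\label{lem:solve}
Let $\kappa\ge1$. Let $f$ be a function of strings with $\kappa$ cuts such that $f\le F$, and $f(s)\le f(u)+f(v)+m(s)$ for $|s|\ge2$. Then $f(s)\le8N^\beta\kappa^{1-\beta}$ whenever $|s|=N\ge\kappa$.
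\end{lemma}

\begin{proof}
Let $\eta=\sqrt{3/2}=2^{\beta-1/2}$. We show by induction on $d\ge0$ that
\[
f(s)\le(8\eta^d-5)\sqrt{\kappa\wt(s)}\qquad\text{whenever }|s|<2^{d+1}\kappa.
\]
If $|s|<2\kappa$, Lemma~\ref{lem:count} gives $f(s)\le F(s)\le3\sqrt{\kappa\wt(s)}$, which suffices. Otherwise $d\ge1$ and both children are shorter than $2^d\kappa$. By \eqref{eq:cs} with $b=0$,
\[
f(s)\le\big[(8\eta^{d-1}-5)\eta+1\big]\sqrt{\kappa\wt(s)},
\]
and the bracket is at most $8\eta^d-5$ because $\eta\ge6/5$. Now take $d=\lfloor\log(N/\kappa)\rfloor$, and use $\eta^d\le(N/\kappa)^{\beta-1/2}$ and $\wt(s)\le N$.
\end{proof}

\begin{theorem}[Concatenations]\label{thm:concat}
Let $s\in\bits^N$ be cut into $J$ consecutive nonempty pieces, of lengths $n_i$ and weights $w_i$. Then
\[
L_G(s)\le\sum_{i=1}^J\log\binom{n_i}{w_i}+8\,N^\beta(J-1)^{1-\beta}+b_N.
\]
In particular \eqref{eq:target} holds.
\end{theorem}

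\begin{proof}
By Lemma~\ref{lem:code}, it is enough to bound $F(s)$ by the first two terms. For $J=1$ this is Lemma~\ref{lem:count}. For $J\ge2$, take the pieces as blocks, with $\kappa=J-1$ empty separators, and apply Lemma~\ref{lem:solve} to $f=\delta$, as Lemma~\ref{lem:rec} permits.
\end{proof}

\begin{remark}[Other residual coders]\label{rem:coders}
The bounds on $F$ and $z$ do not involve the coder. Suppose a code copies $Y$ and spends $H_{\rm hdr}+O((z+K)\log N)$ bits on the rest. Then it satisfies Theorem~\ref{thm:concat}, and the finite-length bounds of Theorem~\ref{thm:bwt} below, with $H_{\rm hdr}+O((N^\beta+K)\log N)$ in place of $b_N$. This covers the logarithmic coders of \cite[Sec.~5.4]{G26}, which send a header of $H_{\rm hdr}$ bits and split the residual into $K$ classes. Indeed, a class with $z'$ ones costs $O((z'+1)\log N)$ bits, whether it is coded by its gaps or by the Krichevsky--Trofimov estimator.
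\end{remark}

\section{Universality After the BWT}\label{sec:bwt}

\subsection{The Context Partition}

Given $x\in\bits^N$, sort the positions $j=1,\dots,N+1$ lexicographically by their reversed pasts $x_{j-1}\cdots x_1\$$, where $\$<0<1$. List the symbols $x_j$ in that order, with $x_{N+1}=\$$. Let $p$ be the place of $\$$ in the list, and let $\ell\in\bits^N$ be the list with $\$$ removed. This is the BWT of the reversed string, and $x\mapsto(\ell,p)$ is injective \cite{BW94}. Sending $p$ and then the codeword of $\ell$ is therefore a prefix code, of length
\[
L_{\rm BG}(x)=\lceil\log(N+1)\rceil+L_G(\ell).
\]

Fix $0\le k<N$. The \emph{context} of a position $k<j\le N$ is $x_{j-1}\cdots x_{j-k}$. Let $n_c$ count the positions with context $c$, and $n_{c,1}$ those among them with $x_j=1$. Put $E_k(x)=\sum_{c:\,n_c>0}n_ch(n_{c,1}/n_c)$.

Positions with the same context are adjacent in the sorted order. Hence $\ell$ splits into one piece for each context that occurs and one single bit for each $j\le k$. This \emph{context partition} has at most $2^k+k$ pieces.

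\subsection{Regret and Rate}

For a stationary source $P$, let $h_k=H(X_{k+1}\mid X_1\cdots X_k)$, which decreases to the entropy rate $h_P$. We use two classical facts about a stationary ergodic source \cite{CT06}. Time averages of a function of $k+1$ consecutive symbols converge almost surely to its mean (Birkhoff). Also, $-\frac1N\log P(X_1\cdots X_N)\to h_P$ almost surely (Shannon--McMillan--Breiman).

\begin{theorem}\label{thm:bwt}
Let $\Delta_{N,k}=8N^\beta(2^k+k-1)^{1-\beta}+b_N+\lceil\log(N+1)\rceil$.
\begin{enumerate}
\item[(a)] For all $x\in\bits^N$ and $0\le k<N$, $L_{\rm BG}(x)\le E_k(x)+\Delta_{N,k}$.
\item[(b)] If $P$ is Markov of order $k$, with any initial law, then $L_{\rm BG}(x)\le-\log P(x)+\Delta_{N,k}$ for all $x$, and $0\le\E L_{\rm BG}(X)-H(X)\le\Delta_{N,k}$.
\item[(c)] If $P$ is stationary and ergodic, then $L_{\rm BG}(X_1\cdots X_N)/N\to h_P$ almost surely and in $L^1$.
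\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{thm:concat} for the context partition. Empirical frequencies maximise the likelihood, so for all transition probabilities $\theta$,
\begin{equation}\label{eq:ml}
E_k(x)\le-\sum_{j>k}\log\theta(x_j\mid x_{j-1}\cdots x_{j-k}).
\end{equation}
This gives the upper bounds in (b). The lower bound holds for every prefix code.

For (c), use \eqref{eq:ml} with the conditional probabilities of $P$. Since $\Delta_{N,k}=o(N)$ for fixed $k$, Birkhoff's theorem gives $\limsup L_{\rm BG}/N\le h_k$ almost surely, for every $k$. For the lower bound we use Barron's argument \cite{Barron85}. By Kraft's inequality, the event $L_{\rm BG}<-\log P(X_1\cdots X_N)-2\log N$ has probability at most $N^{-2}$. The Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem then give $\liminf L_{\rm BG}/N\ge h_P$. Convergence in $L^1$ follows because $L_{\rm BG}/N$ is bounded.
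\end{proof}

For an i.i.d.\ source of bias $\theta$, the same proof with $k=0$ needs no BWT. As $0\le L_G-F\le b_N$, it also yields the extraction rate $F/N\to h(\theta)$.

\begin{remark}[Finite alphabets]
Over $q$ letters, fix a binary tree with $q$ leaves, as in \cite[Prop.~34]{G26}. At each internal vertex, record the branches taken by the letters of $\ell$ that pass through it. Code these $q-1$ streams with code G, parents first, so that the decoder knows their lengths. The context partition cuts each stream into at most $q^k+k$ pieces. For a given context, the product of the binomial coefficients over the vertices telescopes to a multinomial coefficient, whose logarithm is at most the empirical entropy of that context. So (a) holds with the remainder $(q-1)[8N^\beta(q^k+k-1)^{1-\beta}+b_N]+\lceil\log(N+1)\rceil$, and (b) and (c) follow as before.
\end{remark}

\section{The Entropy of the Fair Bits}\label{sec:extract}

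\subsection{Free Bits}

Let $s$ be a string with $\kappa\ge0$ cuts. Define $y^*$ by replacing with a star every bit of $y$ that comes from a pair inside a block. Put $Y^*(s)=Y^*(u)\,y^*\,Y^*(v)$, with $Y^*(s)=\epsilon$ if $|s|\le1$. Let $Z(s)=(R(s),Y^*(s))$, and let $M(s)$ be the number of unstarred bits of $Y^*(s)$.

Suppose the initial separators are empty. At every level, the $i$-th block then consists of the bits computed from the $i$-th piece alone. So the unstarred bits are the \emph{mixed} bits of \cite{G26}, and $Z$ is the variable used there. Since $M\le F$ and $M(s)=M(u)+M(v)+m(s)$, Lemma~\ref{lem:solve} gives
\begin{equation}\label{eq:M}
M(s)\le8N^\beta\kappa^{1-\beta}\qquad(|s|=N\ge\kappa),
\end{equation}
the case $\kappa=0$ being trivial. Call $s'$ a \emph{rearrangement} of $s$ if it is obtained by permuting bits inside each block.

\begin{lemma}\label{lem:cube}
Among the strings with the same lengths of blocks and separators as $s$, exactly $2^{F(s)-M(s)}$ have $Z(s')=Z(s)$, and all of these are rearrangements of $s$.
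\end{lemma}

\begin{proof}
There are $F-M$ stars to fill, so by Lemma~\ref{lem:code} at most $2^{F-M}$ strings qualify. We construct that many rearrangements by induction, the case $|s|\le1$ being trivial. Take any of the strings $u'$ constructed for $u$, any of the strings $v'$ constructed for $v$, and any filling $y'$ of the stars of $y^*$. Put $s'=\sigma^{-1}(u',y',v',r)$.

Each block of $u'$ and $v'$ keeps its length and weight, and the separators are unchanged. Hence the pairs $p_i$ are unchanged, and each $\bar x_i$ keeps its weight by \eqref{eq:weight}. So $s'$ is a rearrangement of $s$. Its children, with their cuts, are $u'$ and $v'$, so $Z(s')=Z(s)$. The number of choices is $2^{F(u)-M(u)}\,2^{F(v)-M(v)}\,2^{\wt(u)-m(s)}=2^{F(s)-M(s)}$.
\end{proof}

Thus, under any law invariant by rearrangement, the starred bits are exactly uniform given $Z$. This is \cite[Thm.~36]{G26}.

\subsection{Stationary Sources}

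Fix $0\le k<N$. Cut $\ell$ along its context partition, with empty separators, and let $Y,R,F,M,Z$ refer to $\ell$. Let $\tau=(x_1\cdots x_k,(n_c),(n_{c,1}))$ be the Markov type of $x$, and put
\[
W=(Z,\tau,p),\qquad B=(N+1)N^{2^k-1},\qquad c_{N,k}=8N^\beta(2^k+k-1)^{1-\beta}+\log B.
\]

\begin{theorem}\label{thm:extract}
For every stationary binary source $P$,
\[
\E F-H(Y\mid W)\le N(h_k-h_P)+c_{N,k}.
\]
The same bound holds for $H(Y\mid R,p)$ and $H(Y\mid F)$, and $\E F-H(Y\mid R,p)=o(N)$.

If $P$ is Markov of order $k$, with any initial law, then $Y$ is uniform on its support given $W$. For $t\ge0$, this support has at least $2^{F-c_{N,k}-t}$ elements, except with probability at most $2^{-t}$.
\end{theorem}

\begin{proof}
Let $Q$ be any Markov law of order $k$, with initial law $\mu$. The quantities $F$, $M$ and $Q(x)$ depend on $x$ only through $W$. We claim that
\begin{equation}\label{eq:kraft}
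\sum_{\text{values of }W}2^{F-M}Q(x)\le B.
\end{equation}
Fix $p$, the prefix $x_1\cdots x_k$ and the vector $(n_c)$. The last two determine the context partition: sort the contexts, with multiplicities $n_c$, together with the words $x_{j-1}\cdots x_1\$$ for $j\le k$. Let $\Pi$ be the product law on $\bits^N$ that gives the $k$ single bits their prescribed values and gives the piece of context $c$ the bias $Q(1\mid c)$. Then $Q(x)=\mu(x_1\cdots x_k)\Pi(\ell)$.

By Lemma~\ref{lem:cube}, $2^{F-M}\Pi(\ell)$ is the $\Pi$-probability of $\{s:Z(s)=Z(\ell)\}$. By the same lemma, $Z$ determines the weights of the pieces, and hence $\tau$. Distinct values of $W$ therefore give disjoint sets, and their terms add up to at most $\mu(x_1\cdots x_k)$. There are $N+1$ values of $p$ and at most $N^{2^k-1}$ vectors $(n_c)$, so \eqref{eq:kraft} follows.

Let $P_W$ be the law of $W$ under $P$, and put $\xi=F-M+\log Q(X)-\log P_W(W)$. By \eqref{eq:kraft}, $\E2^\xi\le B$, so $\E\xi\le\log B$ by Jensen's inequality. Since $X$ and $(Y,W)$ determine each other, $H(X)=H(W)+H(Y\mid W)$. Hence
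\[
\E F-H(Y\mid W)\le\E M+\log B+\E[-\log Q(X)]-H(X).
\]
Choose $Q$ to agree with $P$ on the law of $k+1$ consecutive symbols. Then
\[
\E[-\log Q(X)]=H(X_1\cdots X_k)+(N-k)h_k,\qquad H(X)\ge H(X_1\cdots X_k)+(N-k)h_P.
\]
With \eqref{eq:M}, this proves the first bound. It passes to $(R,p)$ and to $F$, which are functions of $W$. The deficiency is nonnegative, so letting $N\to\infty$ and then $k\to\infty$ shows that it is $o(N)$.

If $P$ is Markov, take $Q=P$. All strings with a given value of $W$ have the same probability, and their number is $P_W(W)/P(X)=2^{F-M-\xi}$. Markov's inequality gives $P\{\xi>\log B+t\}\le2^{-t}$, and \eqref{eq:M} completes the proof.
\end{proof}

\section{Discussion}

\emph{Why the proof is shorter.} A likelihood is a product over individual bits. Comparing it with $F$ requires a parameter for every bit of every node, and a record of where that bit came from. The quantity $\sum_i\Lambda(x_i)$ depends only on the lengths and weights of the blocks, and it cannot increase when a block loses an end bit. Bits that disturb the pairing can therefore be given up as they appear, and the recursion stays within one family of objects.

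\emph{What is not covered.} We have not treated code B, for which the factorisation of \cite{G26} retains its role, nor the tree code and the bounds for strings with few runs. We have also left aside the refinements of Theorem~\ref{thm:extract} in \cite[Sec.~7]{G26} that involve the exact size of a Markov type class or assume only uniformity on such classes. The constant $8$, like $13$, gives an informative bound only at very large lengths.

\emph{Open problems.} (i) Appendix~\ref{app:exp} determines the largest residual weight up to a power of $\log N$; that power is unknown. (ii) Our construction does not show that the term in $J$ of Theorem~\ref{thm:concat} is sharp, so its true order, asked for in \cite{G26}, is not determined here.

\appendix

\section{The Exact Sparsity Exponent}\label{app:exp}

Let $\alpha\in(0,\frac12)$ solve $h(\alpha)=1-\alpha$, and let $\beta_*=1-\alpha=0.7729\ldots$.

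\emph{The upper bounds.} For $\lambda>0$, put $a=\lambda/(1+\lambda)$, $\rho=1+2^{-\lambda}$ and $\eta=\rho^{1-a}$. H\"older's inequality replaces \eqref{eq:cs} by
\[
c^{1-a}\big(\wt(u)^a+\wt(v)^a\big)+\wt(r)^a\le(\rho c+1)^{1-a}\wt(s)^a,\qquad\wt(u)^a+\wt(v)^a\le\eta\wt(s)^a.
\]
The proof of Theorem~\ref{thm:sparse} then gives $z(s)\le c_d^{1-a}\wt(s)^a$, with $c_0=1$ and $c_{d+1}=\rho c_d+1$, that is, $c_d=(1+2^\lambda)\rho^d-2^\lambda$. Hence
\[
z(s)\le(1+2^\lambda)^{1/(1+\lambda)}N^{\beta(\lambda)},\qquad\beta(\lambda)=a+\log\eta=\frac{\log(1+2^\lambda)}{1+\lambda}.
\]
In Lemma~\ref{lem:solve}, use $m(s)\le\kappa^{1-a}\wt(s)^a$ and $F(s)\le C|s|^{1-a}\wt(s)^a$, where $C=\sup_{t\ge1}t^{a-1}\log(\ee t)$. With $A=1/(\eta-1)$, the same induction gives
\[
f(s)\le\big((A+2C)\eta^d-A\big)\kappa^{1-a}\wt(s)^a\qquad\text{for }|s|<2^{d+1}\kappa,
\]
so $f(s)\le(A+2C)N^{\beta(\lambda)}\kappa^{1-\beta(\lambda)}$.

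For $2^\lambda=(1-\alpha)/\alpha$, the equation $h(\alpha)=1-\alpha$ reads $\log(1/\alpha)=(1-\alpha)(1+\lambda)$, so $\beta(\lambda)=\beta_*$. Theorems~\ref{thm:sparse}, \ref{thm:concat}, \ref{thm:bwt} and~\ref{thm:extract} therefore hold with $\beta_*$ in place of $\beta$ and other absolute constants.

\emph{The lower bound.} The upper bound uses only $|v|\le|s|/2$, which is nearly an equality when $u$ has few ones. We arrange for this to happen at every level.

\begin{proposition}
There is $c>0$ such that $\max_{s\in\bits^N}z(s)\ge cN^{\beta_*}/(\log N)^3$ for all $N\ge2$.
\end{proposition}

\begin{proof}
Let $A(d,j)$ count the binary words of length $d$ and weight $j$ in which every prefix of length $i$ has at most $\alpha i$ ones. Then $A(0,0)=1$, and $A(d,j)=0$ unless $0\le j\le\alpha d$. In that range, $A(d,j)=A(d-1,j)+A(d-1,j-1)$ for $d\ge1$, and
\[
2^jA(d,j)\le2^{\alpha d}\,2^{dh(\alpha)}=2^d.
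\]

We claim that for every $n\ge(d+1)2^d$, some $s\in\bits^n$ has $\wt(s)=2^jA(d,j)$ and $z(s)\ge A(d,j)$. If $A(d,j)=0$, take $0^n$. If $d=j=0$, take any string of weight one; by \eqref{eq:weight}, \eqref{eq:Fz} and induction, a nonzero string has a residual one.

Otherwise, choose by induction a string $u$ of length $\lfloor n/2\rfloor\ge(d+1)2^{d-1}$ for $(d-1,j)$. Its weight is at most $2^{d-1}$, so $|u|-\wt(u)\ge d\,2^{d-1}$. We can thus choose $v$ of length $|u|-\wt(u)$ for $(d-1,j-1)$. Fill $y$ and $r$ with zeros. By \eqref{eq:weight} and \eqref{eq:Fz}, $s=\sigma^{-1}(u,y,v,r)$ has the required properties.

For large $N$, take the largest $d$ with $(d+1)2^d\le N$, so that $2^d=\Omega(N/\log N)$, and let $j=\lfloor\alpha d\rfloor$. We use the cycle argument of Dvoretzky and Motzkin \cite{DM47}. Rotate a word $e_1\cdots e_d$ of weight $j$ so that it starts just after a maximum of the partial sums of $e_i-j/d$. All partial sums of the rotated word are nonpositive, so it is counted by $A(d,j)$. Hence
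\[
A(d,j)\ge\frac1d\binom dj\ge\frac{2^{dh(j/d)}}{d(d+1)}=\Omega\Big(\frac{2^{\beta_*d}}{d^2}\Big)=\Omega\Big(\frac{N^{\beta_*}}{(\log N)^{2+\beta_*}}\Big).
\]
Small values of $N$ are absorbed in $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vN51} J.~von Neumann, ``Various techniques used in connection with random digits,'' \emph{Nat.\ Bur.\ Standards Appl.\ Math.\ Ser.}, vol.~12, pp.~36--38, 1951.

\bibitem{Elias72} P.~Elias, ``The efficient construction of an unbiased random sequence,'' \emph{Ann.\ Math.\ Statist.}, vol.~43, no.~3, pp.~865--870, 1972.

\bibitem{Peres92} Y.~Peres, ``Iterating von Neumann's procedure for extracting random bits,'' \emph{Ann.\ Statist.}, vol.~20, no.~1, pp.~590--597, 1992.

\bibitem{Pae18} S.~Pae, ``Peres-style recursive algorithms,'' arXiv:1805.04610, 2018.

\bibitem{LLY22} Z.~G.~Lim, C.-T.~Liao, and Y.-C.~Yao, ``Asymptotic analysis of Peres' algorithm for random number generation,'' \emph{Probab.\ Eng.\ Inf.\ Sci.}, vol.~36, 2022.

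\bibitem{BW94} M.~Burrows and D.~J.~Wheeler, ``A block-sorting lossless data compression algorithm,'' DEC Systems Research Center, Res.\ Rep.\ 124, 1994.

\bibitem{EVKV02} M.~Effros, K.~Visweswariah, S.~R.~Kulkarni, and S.~Verd\'u, ``Universal lossless source coding with the Burrows--Wheeler transform,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~48, no.~5, pp.~1061--1081, 2002.

\bibitem{Manzini01} G.~Manzini, ``An analysis of the Burrows--Wheeler transform,'' \emph{J.\ ACM}, vol.~48, no.~3, pp.~407--430, 2001.

\bibitem{G26} A.~Garivier, ``The exhaustive Peres transform: Extraction and universal coding,'' arXiv:2610.26396, 2026.

\bibitem{Elias75} P.~Elias, ``Universal codeword sets and representations of the integers,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~21, no.~2, pp.~194--203, 1975.

\bibitem{CT06} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed.\ Hoboken, NJ: Wiley, 2006.

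\bibitem{Barron85} A.~R.~Barron, ``Logically smooth density estimation,'' Ph.D.\ dissertation, Stanford Univ., 1985.

\bibitem{DM47} A.~Dvoretzky and T.~Motzkin, ``A problem of arrangements,'' \emph{Duke Math.\ J.}, vol.~14, no.~2, pp.~305--313, 1947.

\end{thebibliography}
\end{document}
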